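\documentclass[aps,pra,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Forward and backward shortcuts to dynamics in quantum mixtures
at fixed interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compressing a strongly repulsive one-dimensional mixture speeds up its spin
dynamics, but eventually drives the gas out of the strongly repulsive regime.
We show that this limitation can be removed without tuning the interactions.
For any number of particles and any fixed contact couplings, an explicit
modulation of the harmonic trap reproduces the full many-body evolution over a
given time in an arbitrarily short time. The error is arbitrarily small,
uniformly over all initial states. If the trap frequency cannot exceed $\Omega$,
the shortest possible duration scales as $\Omega^{-1/2}$, and our protocol
attains this scaling. The same control also runs the spin chain of a repulsive
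mixture backward in time, with no sweep to attractive interactions. The resources
needed in both directions are polynomial in the number of particles.
\end{abstract}

\maketitle

An isolated quantum gas often survives for less time than its slowest dynamics
takes to unfold. It is then natural to look for a control sequence that brings an
unknown state to the point it would have reached much later. A sequence that
brings it back to an earlier point is equally useful, since echoes are a basic
probe of irreversibility. Both tasks are more demanding than the preparation of a
known state, because a whole propagator has to be reproduced.

Several methods address this problem. One can rescale the entire Hamiltonian in
time \cite{Bernardo,Almeida}, or use the scaling solutions of a harmonically
trapped gas, which for one-dimensional (1D) contact interactions require a
time-dependent coupling \cite{Gritsev,delCampo}. Squeezing sequences amplify
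quadratic Hamiltonians and certain couplings between bosonic modes
\cite{Arenz,Burd,Tiwari}. Harmonic pulses invert the motion of free particles
\cite{Mielnik,Condon} and produce echoes in scale-invariant gases \cite{Lv}.
Beauchard and Pozzoli proved that a quadratic control generates the oscillator
evolution in arbitrarily short time while making a static potential negligible;
with a second, nonquadratic control they obtained small-time approximate
controllability \cite{BP}. In optical lattices and Mott insulators, periodic
driving can change the sign of the superexchange \cite{Mentink,Gorg}.

The closest result concerns strongly repulsive 1D mixtures, which behave as spin
chains \cite{Deuretzbacher,Volosniev14}. When the cloud is rescaled by a factor
$b$, the exchange constants are multiplied by $b^{-3}$ \cite{Volosniev16}.
Capuzzi, Akdeniz and Vignolo used this to design a compression cycle that advances
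the spins by a time $\int dt/b^3$, with the trap frequency as the only control
\cite{CAV}. Their protocol holds to leading order in the inverse coupling, and
only as long as the compressed gas remains strongly repulsive. They also argued
that a backward leap is impossible at constant interaction strength.

In this letter, we keep the trap frequency as the only control and prove three
results. (i) The exact propagator of the mixture, for spin and charge alike and at
any coupling, can be fast-forwarded by an arbitrary factor, with an error bound in
operator norm [Eqs.~(\ref{forward}) and (\ref{duration})]. (ii) The duration of
this protocol has the optimal dependence on the largest trap frequency
[Eq.~(\ref{optimal})]. (iii) For equal repulsive couplings, the spin chain can be
run backward at fixed interaction strength [Eq.~(\ref{backward})]. We borrow the
alternation of evolution and squeezing from Ref.~\cite{Arenz}, and the fast
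oscillator rotations from Refs.~\cite{Mielnik,BP}. The new points are to use these
rotations to restore the balance between kinetic and contact energy, to control
the resulting many-body error uniformly in the state, and to reverse the exchange
with a purely repulsive interaction.

{\it Model -} We take $N\ge2$ particles of equal mass and set
$\hbar=m=\omega_0=1$, where $\omega_0$ is the frequency of the undriven trap. The
Hamiltonian is
\begin{equation}
H(t)=\frac12\sum_{i=1}^N\big[p_i^2+\omega(t)^2x_i^2\big]+V,\qquad
V=\sum_{i<j}g_{ij}\,\delta(x_i-x_j),
\label{ham}
\end{equation}
defined as a quadratic form on $L^2(\mathbb R^N)$. The real constants $g_{ij}$
depend on the species of particles $i$ and $j$. Our bounds hold on the whole space,
hence in every bosonic or fermionic symmetry sector. We write $H_0$ for the
noninteracting Hamiltonian at $\omega=1$, and
\[
H=H_0+V,\qquad G=\max\Big\{1,\sum_{i<j}|g_{ij}|\Big\}.
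\]
A \emph{protocol} is a piecewise constant function $0<\omega(t)\le\Omega$ on
$[0,T]$, so the trap is confining at all times. Its propagator is $U$, and $U_0$
is the propagator of the same protocol for $V=0$. The symbol $C_N$ denotes a
quantity bounded by $cN^k$ with absolute constants $c,k$. It may change from line
to line.

For a pair $i<j$, let $r=x_i-x_j$ and let $\gamma_{ij}$ be the restriction of a
wavefunction to $r=0$, so that $\delta(x_i-x_j)=\gamma_{ij}^\dagger\gamma_{ij}$.
We split $H_0=(-\partial_r^2+r^2/4)+h_{ij}$, where $h_{ij}$ acts on the other
coordinates. The propagator of the relative oscillator has a kernel of constant
modulus (Mehler's formula). For $0<u<\pi$ it gives
\begin{equation}
\gamma_{ij}e^{-iuH_0}\gamma_{ij}^\dagger=(4\pi i\sin u)^{-1/2}e^{-iuh_{ij}}.
\label{mehler}
\end{equation}

{\it The evolution in the static trap -} The forward leap will reproduce
$e^{-i\tau H}$ itself. For the backward leap we need the spin chain, which we
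recall for equal couplings, $V=gv$ with $g>0$ and
$v=\sum_{i<j}\delta(x_i-x_j)=\gamma^\dagger\gamma$, $\gamma=(\gamma_{ij})_{i<j}$.
This case includes every two-component repulsive Fermi gas, since identical
fermions do not feel the contact term.

Let $H_\infty$ be the hard-core Hamiltonian. The functions in its domain are
$u=\sum_P\theta_PF_P$, where $\theta_P$ is the indicator of the sector
$x_{P(1)}<\dots<x_{P(N)}$ and each $F_P$ is an antisymmetric function in the
domain of $H_0$ \cite{Girardeau}. The ground energy is $E_0=N^2/2$ and the gap
equals $1$. The ground states are $\Psi=\sum_P\alpha_P\theta_P\Xi$, with $\Xi$ the
normalized Slater determinant of the $N$ lowest orbitals. We call $\Pi$ the
projector onto them. Let $(qu)_{ij}$ be the jump of $\partial_ru$ across
$x_i=x_j$. Integration by parts gives, in the sense of forms,
\begin{equation}
H_0u=H_\infty u-\gamma^\dagger qu .
\label{green}
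\end{equation}
The spin Hamiltonian of Refs.~\cite{Deuretzbacher,Volosniev14,CAV} is
\begin{equation}
H_S=-\frac1g(q\Pi)^\dagger q\Pi=\sum_{j=1}^{N-1}J_j(P_{j,j+1}-1),\qquad
J_j=\frac{N!}{g}\int_{x_1<\dots<x_j=x_{j+1}<\dots<x_N}|\partial_j\Xi|^2 .
\label{chain}
\end{equation}
The two expressions agree because the jump of $\Psi$ on the face between sectors
$P$ and $P'$ is $\pm(\alpha_P-\alpha_{P'})\partial_r\Xi$.

We shall use two bounds on the jumps. The boundary of one sector carries a
fraction $2/N!$ of any permutation-symmetric integral over the contact planes.
Together with $|a-b|^2\le2|a|^2+2|b|^2$, this yields
$\|qu\|^2\le(4/N!)\sum_P\sum_{i<j}\|\gamma_{ij}\partial_rF_P\|^2$. The 1D
inequality $|f(0)|^2\le\|f\|\|f'\|$ gives
$\|\gamma_{ij}\partial_rF\|\le c\|H_0F\|$, and
$\|H_\infty u\|^2=\sum_P\|H_0F_P\|^2/N!$. We obtain the first of the bounds
\begin{equation}
\|qu\|\le C_N\|H_\infty u\|,\qquad
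\|h_{ij}^{1/2}(q\Psi)_{ij}\|\le C_N\|\Psi\|\quad(\Psi=\Pi\Psi).
\label{jumps}
\end{equation}
For the second, recall that $\Xi$ is a Gaussian times a Vandermonde determinant.
Hence $\gamma_{ij}\partial_r\Xi$ vanishes on the edges of all faces, and
$(q\Psi)_{ij}$ is continuous and piecewise smooth. The same counting can therefore
be applied to the energy density of $h_{ij}$. It reduces the bound to the trace
inequality for $F=h_{ij}^{1/2}\Xi$, for which $\|H_0F\|\le E_0^{3/2}$.

{\it The evolution in a modulated trap -} Let $b(t)$ solve the Ermakov equation
$\ddot b+\omega^2b=b^{-3}$ with $b(0)=1$ and $\dot b(0)=0$. The standard scaling
transformation \cite{Gritsev}
\begin{equation}
\psi(\vec x,t)=b^{-N/2}e^{i\dot b|\vec x|^2/2b}\,\phi(\vec x/b,s),\qquad
ds=dt/b^2,
\end{equation}
turns Eq.~(\ref{ham}) exactly into
\begin{equation}
i\partial_s\phi=(H_0+bV)\phi .
\label{scaled}
\end{equation}
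The laboratory and scaled frames coincide whenever $b=1$ and $\dot b=0$.

Consider an interval $I$ of scaled time with $|I|\le\pi$, and let $S_I$ be the
propagator of Eq.~(\ref{scaled}) over $I$ in the interaction picture of $H_0$. We
show that $S_I$ is controlled by the single number
\begin{equation}
\rho=G\sqrt{t_I},\qquad t_I=\int_Ib^2\,ds ,
\end{equation}
where $t_I$ is the laboratory duration of $I$. The method is that of smoothing and
Strichartz estimates \cite{Kato,Yajima,CK}.

Write $V=\Gamma^\dagger\Sigma\Gamma$, with
$\Gamma=(|g_{ij}|^{1/2}\gamma_{ij})_{i<j}$ and $\Sigma$ the diagonal matrix of the
signs of the $g_{ij}$. Define an operator $A_I$, from states to square-integrable
functions of $s\in I$, by $(A_I\psi)(s)=\sqrt{b(s)}\,\Gamma e^{-isH_0}\psi$. Let
$R_I$ be the retarded part ($s'<s$) of the kernel of $A_IA_I^\dagger$.

To avoid questions of domains, one may replace $\delta$ by a smooth nonnegative
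function of unit integral, and $\gamma_{ij}$ by multiplication by its square root.
The norm of the left side of Eq.~(\ref{mehler}) is then still at most
$(4\pi|\sin u|)^{-1/2}$, whatever the widths on its two sides. The estimates below
are thus uniform in the width. As the width tends to zero the forms converge, and
so do the propagators, in the strong sense \cite{RS}. Norm inequalities survive
this limit.

The Hardy-Littlewood-Sobolev inequality \cite{Lieb} states that
$\iint F(z)F(z')|z-z'|^{-1/2}dz\,dz'\le3\|F\|_{4/3}^2$ for $F\ge0$ on the line
(the sharp constant is $2.95\ldots$). The substitution $z=\tan(s-s_0)$, with $s_0$
the midpoint of $I$, shows that it also holds on $I$ with the kernel
$|\sin(s-s')|^{-1/2}$. Let $A^{ij}$ be the component of $A_I$ for one pair, and
take $F=\sqrt b\,\|f(s)\|$. By Eq.~(\ref{mehler}) and H\"older's inequality,
\[
\|A^{ij\dagger}f\|^2\le\frac{3|g_{ij}|}{\sqrt{4\pi}}\|F\|_{4/3}^2
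\le|g_{ij}|\sqrt{t_I}\,\|f\|^2 .
\]
Summing $\|A^{ij}\|^2$ over the pairs gives the first of the bounds
\begin{equation}
\|A_I\|^2\le\rho,\qquad\|R_I\|\le\tfrac52\rho .
\label{smooth}
\end{equation}
For the second, bisect $I$ repeatedly into halves of equal laboratory duration.
Any two times $s'<s$ are first separated at some level $k\ge1$. The part of $R_I$
belonging to level $k$ is a direct sum of operators $A_{I_+}A_{I_-}^\dagger$, where
$I_-$ and $I_+$ are the two halves of one interval. Its norm is at most
$2^{-k/2}\rho$, and $\sum_{k\ge1}2^{-k/2}<5/2$.

Let $\phi_I(s)$ be the solution in the interaction picture, with initial value
$\phi_0$. By Duhamel's formula, $f(s)=\sqrt b\,\Gamma e^{-isH_0}\phi_I(s)$ obeys
$f=A_I\phi_0-iR_I\Sigma f$. For $\rho\le1/5$ we can solve this equation and find
\begin{equation}
S_I=1-iA_I^\dagger Z_IA_I,\qquad Z_I=\Sigma(1+iR_I\Sigma)^{-1},\qquad
\|Z_I\|\le2,\qquad\|Z_I-\Sigma\|\le5\rho .
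\label{tmatrix}
\end{equation}
Since $\|S_I-1\|\le2$ in any case, we have for every value of $\rho$
\begin{equation}
\|S_I-1\|\le10\,G\sqrt{t_I}.
\label{basic}
\end{equation}

{\it Speed limit for the leap -} Suppose that a protocol is cut into $k$ intervals,
each with $|I|\le\pi$. Equation~(\ref{basic}) and the Cauchy-Schwarz inequality
give
\begin{equation}
\|U-U_0\|\le10\,G\sqrt{kT}.
\label{turns}
\end{equation}
This bound extends to smooth ramps, which are limits of piecewise constant ones.

Equation~(\ref{turns}) shows that the rule $\tau=\int dt/b^3$ cannot give an
unlimited speed-up at finite coupling. Under that rule, H\"older's inequality
bounds the total scaled time by $\tau^{2/3}T^{1/3}$, so that we can take
$k\le1+\tau^{2/3}T^{1/3}/\pi$. For fixed $\tau$ and $T\to0$, such a cycle therefore
approaches the evolution of the \emph{ideal} gas, however $b(t)$ is chosen.

For a general protocol, $b\sin(s-s_0)$ solves $\ddot x+\omega^2x=0$. By Sturm's
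comparison theorem its zeros are at least $\pi/\Omega$ apart in laboratory time.
We can thus take $k\le1+\Omega T/\pi$. The effect of the interactions on the
undriven evolution is measured by
\[
d(\tau)=\min_\varphi\|e^{-i\tau H}-e^{i\varphi}e^{-i\tau H_0}\| .
\]
The zeros of $d$ form a closed subgroup of $\mathbb R$. They are therefore isolated
unless $H-H_0$ is a constant, that is, unless $V$ vanishes on the sector
considered.

Assume now that $\|U-e^{i\varphi}e^{-i\tau H}\|\le\epsilon<\min\{1,d(\tau)\}$.
Conjugation by $U$ transforms the phase-space displacement operators of the center
of mass according to the classical transfer matrix of the protocol, whatever the
interactions \cite{Kohn}. Two distinct displacement operators are at norm distance
$2$. As $2\epsilon<2$, the transfer matrix must equal that of the static trap over
the time $\tau$. Hence $U_0$ equals $e^{-i\tau H_0}$ up to a phase, and
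$d(\tau)\le\epsilon+\|U-U_0\|$. We conclude that every such protocol obeys
\begin{equation}
T\Big(1+\frac{\Omega T}{\pi}\Big)\ge\Big[\frac{d(\tau)-\epsilon}{10\,G}\Big]^2 .
\label{limit}
\end{equation}

{\it Fast-forward protocol -} Compression by a factor $M$ speeds up the oscillator
motion by $M^2$, but the interaction only by $M$. Our strategy is to take back the
excess oscillator motion with pulses that are too short for the interaction to
act. We use the elementary fact that a quarter period at a constant frequency
$\nu$ takes $(b,\dot b)=(b_0,0)$ to $(1/(\nu b_0),0)$ and advances $s$ by $\pi/2$.
For $M,\mu\ge1$ we define three operations. The propagators quoted refer to the
scaled frame.

A \emph{hold} of length $w$ keeps $b=1/M$ by setting $\omega=M^2$ for a time
$w/M^2$. Its propagator is exactly $e^{-iw(H_0+V/M)}$.

A \emph{rewind} by $\theta\in[0,\pi]$ consists of three steps:
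\begin{equation}
\omega=\mu M^2,\quad\mu^2M^2,\quad\mu M^2\qquad\text{for the times}\qquad
\frac{\pi}{2\mu M^2},\quad\frac{\pi-\theta}{\mu^2M^2},\quad\frac{\pi}{2\mu M^2}.
\label{pulse}
\end{equation}
It takes $b$ from $1/M$ to $1/(\mu M)$ and back, advances $s$ by $2\pi-\theta$, and
lasts at most $2\pi/(\mu M^2)$. We have $e^{-2\pi iH_0}=(-1)^N$, and we apply
Eq.~(\ref{basic}) to two subintervals. The propagator of the rewind is then
$(-1)^Ne^{i\theta H_0}$ up to an error $36G/(M\sqrt\mu)$.

The \emph{entry} is a quarter period at $\omega=M$, which takes $b$ from $1$ to
$1/M$, followed by a rewind by $\pi/2$. The \emph{exit} consists of the same two
operations in the opposite order. The two quarter periods last $\pi/M$ in total,
and by Eq.~(\ref{basic}) they add an error of at most $26G/\sqrt M$. Apart from
these errors, the entry and the exit act as $\pm1$.

Choose integers $n\ge1$ and $L\ge M$, and set $\lambda=L/M$ and $w=\tau/n$. A
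\emph{cell} consists of $L$ holds of length $w$, separated by rewinds by $w$. The
protocol is the entry, followed by $n$ cells, followed by the exit. Denote by
$S_k(b)$ the propagator $S_I$ for $I=[(k-1)w,kw]$ and constant $b$. With ideal
rewinds, and up to a sign, the $n$ cells give
\begin{equation}
U_{\rm id}=e^{-i\tau H_0}S_n(\lambda/L)^L\cdots S_1(\lambda/L)^L,\qquad
\text{whereas}\qquad
e^{-i\tau(H_0+\lambda V)}=e^{-i\tau H_0}S_n(\lambda)\cdots S_1(\lambda).
\label{products}
\end{equation}
The two products agree to first order in $V$. We now bound the rest, uniformly in
$L$. Let $\rho=\lambda G\sqrt w$, and take $n\ge400\lambda^2G^2\tau$, so that
$\rho\le1/20$.

Let $A_k$, $R_k$ and $Z_k$ refer to the $k$th interval with $b=\lambda$. By
Eq.~(\ref{tmatrix}), $S_k(\lambda/L)=1-(i/L)A_k^\dagger\tilde Z_kA_k$ with
$\|\tilde Z_k\|\le2$ and $\|\tilde Z_k-\Sigma\|\le5\rho/L$. We use
$S^L-1=\sum_{l=0}^{L-1}(S-1)S^l$ and
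$A_kS_k(\lambda/L)=[1-(i/L)A_kA_k^\dagger\tilde Z_k]A_k$ to obtain
\begin{equation}
S_k(\lambda/L)^L=1-iA_k^\dagger Z_k'A_k,\qquad
Z_k'=\frac{\tilde Z_k}{L}\sum_{l=0}^{L-1}
\Big(1-\frac iLA_kA_k^\dagger\tilde Z_k\Big)^l .
\end{equation}
Since $\|Z_k'-\tilde Z_k\|\le2(e^{2\rho}-1)\le5\rho$, it follows that
\begin{equation}
\|Z_k'-Z_k\|\le15\rho,\qquad\|Z_k\|,\|Z_k'\|\le3/2 .
\label{cell}
\end{equation}

Adding these errors cell by cell would not give a small result, because $n\rho^2$
does not depend on $n$. We group instead the cells into blocks of
$\lfloor(20\rho)^{-2}\rfloor$ consecutive cells, the last block being possibly
shorter. For one block, let $A$ and $R$ be the operators of Eq.~(\ref{smooth}), and
set $Z=\bigoplus_kZ_k$, $Z'=\bigoplus_kZ_k'$ and $R_<=R-\bigoplus_kR_k$. Then
$\|A\|^2\le1/20$ and $\|R_<\|\le1/4$. The blocks of $R_<$ are $A_kA_l^\dagger$ for
$l<k$, and zero otherwise. Expanding the time-ordered product therefore gives
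\begin{equation}
\prod_k\big(1-iA_k^\dagger Z_kA_k\big)=1-iA^\dagger(1+iZR_<)^{-1}ZA ,
\end{equation}
and the same identity holds with $Z'$. The difference of the two products is
\[
-iA^\dagger(1+iZR_<)^{-1}(Z-Z')(1+iR_<Z')^{-1}A .
\]
Its norm is at most $\frac1{20}(\frac85)^2\,15\rho\le2\rho$. There are at most
$1+800n\rho^2$ blocks, and the product over each of them is unitary. Hence
\begin{equation}
\|U_{\rm id}-e^{-i\tau(H_0+\lambda V)}\|\le\mathcal E_n(\lambda,\tau)
\equiv2\lambda G\sqrt{\tau/n}\,\big(1+800\lambda^2G^2\tau\big).
\label{ideal}
\end{equation}

The protocol contains at most $nL+2$ rewinds. Adding their errors and durations to
those of the other steps, we arrive at our first result:
\begin{gather}
\big\|U\mp e^{-i\tau(H_0+\lambda V)}\big\|\le\mathcal E_n(\lambda,\tau)
+\frac{36G(\lambda n+2)}{\sqrt\mu}+\frac{26G}{\sqrt M},
\label{forward}\\
T\le\frac1M\Big[\lambda\tau+\pi+\frac{2\pi(\lambda n+2)}{\mu}\Big],\qquad
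\Omega=\mu^2M^2 ,
\label{duration}
\end{gather}
where the sign is a global phase.

The leap corresponds to $L=M$, that is, $\lambda=1$. Given $\epsilon<1$, choose $n$
such that $\mathcal E_n(1,\tau)\le\epsilon/3$, and set
$\mu=[108G(n+2)/\epsilon]^2$. \emph{Neither $n$ nor $\mu$ depends on $M$.} For
every integer $M\ge(78G/\epsilon)^2$, the protocol then reproduces $e^{-i\tau H}$
within $\epsilon$ on all states, in a time $T\le(\tau+4)/M$. The frequency $\Omega$
and the number of steps are polynomial in $G$, $\tau$, $1/\epsilon$ and $M$. After
the exit, the gas resumes its undriven evolution from the time $\tau$.

Let $T_{\min}(\Omega)$ be the infimum of the durations of all protocols that
reproduce $e^{-i\tau H}$ within $\epsilon<\min\{1,d(\tau)\}$, up to a phase. Taking
$M=\lfloor\sqrt\Omega/\mu\rfloor$ and comparing with Eq.~(\ref{limit}), we get our
second result:
\begin{equation}
\frac{\sqrt\pi\,[d(\tau)-\epsilon]}{10\,G}\le
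\liminf_{\Omega\to\infty}\sqrt\Omega\,T_{\min}\le
\limsup_{\Omega\to\infty}\sqrt\Omega\,T_{\min}\le(\tau+4)\mu .
\label{optimal}
\end{equation}

{\it Fast-backward protocol -} We return to $V=gv$ with $g>0$, and aim at
$e^{-i\tau H_S}$ for $\tau<0$. A hard-core state vanishes at contact, where it has
a kink. A short noninteracting flight fills in the kink. A weak repulsion applied
after this flight then \emph{raises} the energy by an amount proportional to
$\|q\Psi\|^2$, whereas the exchange (\ref{chain}) lowers it by $\|q\Psi\|^2/g$.

To make this precise, we introduce for $0<\vartheta\le1$ the positive operator
\begin{equation}
W=\int_0^\vartheta e^{isH_0}\,v\,e^{-isH_0}\,ds .
\end{equation}
By Eq.~(\ref{smooth}) it is bounded, with $\|W\|\le N^2\sqrt\vartheta$. Let
$\Psi=\Pi\Psi$ be normalized, and let $s\le1$. Equation~(\ref{green}) gives
\begin{equation}
e^{-is(H_0-E_0)}\Psi=\Psi+i\sum_{k<l}\chi_{kl},\qquad
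\chi_{kl}=\int_0^se^{-iu(H_0-E_0)}\gamma_{kl}^\dagger(q\Psi)_{kl}\,du .
\end{equation}
We restrict this identity to $x_i=x_j$, where $\Psi$ vanishes. For the pair
$(k,l)=(i,j)$, we use Eqs.~(\ref{mehler}) and (\ref{jumps}) and the inequality
$|e^{ix}-1|\le\sqrt{2|x|}$ to find
\[
\gamma_{ij}\chi_{ij}=\sqrt{s/(i\pi)}\,(q\Psi)_{ij}+O(C_Ns).
\]
For any other pair, one of the indices $i,j$, say $i$, differs from both $k$ and
$l$. The one-particle oscillator $h_i=(p_i^2+x_i^2)/2$ then commutes with $H_0$ and
with $\gamma_{kl}^\dagger$, and $h_i\le h_{kl}$. We apply the 1D trace inequality
in the variable $x_i$, and then the single-pair bound on $A^{kl\dagger}$ with $b=1$:
\[
\|\gamma_{ij}\chi_{kl}\|\le\sqrt2\,\|h_i^{1/2}\chi_{kl}\|
\le\sqrt2\,s^{3/4}\|h_{kl}^{1/2}(q\Psi)_{kl}\|\le C_Ns^{3/4}.
\]
Therefore $\|\gamma e^{-isH_0}\Psi\|^2=(s/\pi)\|q\Psi\|^2+O(C_Ns^{5/4})$.
Integrating over $s$ and using Eq.~(\ref{chain}), we obtain in operator norm
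\begin{equation}
\Pi W\Pi=-\frac{g\vartheta^2}{2\pi}H_S+O\big(C_N\vartheta^{9/4}\big).
\label{sign}
\end{equation}
This is the spin Hamiltonian with all its exchange constants reversed. With
$\zeta=2\pi|\tau|/(g\vartheta^2)$, the operator $e^{-i\zeta\Pi W\Pi}$ differs from
$e^{-i\tau H_S}$ by at most $C_N|\tau|\vartheta^{1/4}/g$. We realize it in three
steps.

First, we add $W$ to the hard-core Hamiltonian with a small weight $\eta\le1$, and
evolve for a time $t_*=\zeta/\eta$. Set
$\Psi_t=e^{-it(E_0+\eta\Pi W\Pi)}\Psi$ and $Y=(H_\infty-E_0)^{-1}(1-\Pi)W\Pi$.
Because the gap is $1$, we have $\|Y\|\le\|W\|$. A direct calculation gives
\[
(i\partial_t-H_\infty-\eta W)(1-\eta Y)\Psi_t=\eta^2(WY-YW)\Psi_t .
\]
By Duhamel's formula, $u_t=e^{-it(H_\infty+\eta W)}\Psi$ satisfies
\begin{equation}
\|u_{t_*}-\Psi_{t_*}\|\le2\eta\|W\|+2t_*\eta^2\|W\|^2\le C_N\eta(1+\zeta).
\label{step1}
\end{equation}

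Second, we replace the hard core by a finite repulsion
$\Lambda\ge\max\{1,g\}$. Let $H_\Lambda=H_0+\Lambda v$ and
$\psi_t=e^{-it(H_\Lambda+\eta W)}\Psi$. Energy conservation and $H_0,W\ge0$ give
$\Lambda\|\gamma\psi_t\|^2\le E_0+\|W\|$. Moreover
$\|H_\infty u_t\|\le E_0+2\|W\|$, so that $\|qu_t\|\le C_N$ by Eq.~(\ref{jumps}).
As $\gamma u_t=0$, Eq.~(\ref{green}) implies
$\partial_t\langle\psi_t,u_t\rangle=-i\langle\gamma\psi_t,qu_t\rangle$. Hence
\begin{equation}
\|\psi_{t_*}-u_{t_*}\|^2\le C_Nt_*\Lambda^{-1/2}.
\label{step2}
\end{equation}

Third, we generate $\psi_{t_*}$ with the trap, in $K$ steps of length
$\Delta=t_*/K\le1$. Translating the interval that defines $W$ by $u\le1$ changes
$W$ by at most $C_N\sqrt u$, by Eq.~(\ref{smooth}). Equation~(\ref{basic}) gives
$\|e^{-iuH_\Lambda}-e^{-iuH_0}\|\le C_N\Lambda\sqrt u$. Consequently
\begin{equation}
\big\|e^{-i\Delta(H_\Lambda+\eta W)}-e^{-i\Delta H_\Lambda}e^{-i\Delta\eta W}\big\|
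\le\eta\int_0^\Delta\|e^{iuH_\Lambda}We^{-iuH_\Lambda}-W\|\,du
\le C_N\eta\Lambda\Delta^{3/2}.
\label{step3}
\end{equation}
We work at the compression $M=g/(\eta\Delta)=gK/\zeta$, with $K$ so large that
$M\ge5G$. A hold of length $\vartheta$ followed by an ideal rewind by $\vartheta$
is then given by Eq.~(\ref{tmatrix}) with $\Sigma=1$, $A^\dagger A=\Delta\eta W$
and $\rho\le G/M$. It equals $e^{-i\Delta\eta W}$ within $6G^2/M^2$. The other
factor, $e^{-i\Delta H_\Lambda}$, is produced by $n$ cells with
$\lambda=\Lambda/g$, according to Eq.~(\ref{ideal}). To make $L=\lambda M$ an
integer we increase $\Lambda$ by at most a factor of two. The physical coupling
remains $g$ throughout.

The backward protocol is the entry, followed by $K$ repetitions of these two
factors, followed by the exit. It contains at most $KnL+2$ rewinds. Collecting
Eqs.~(\ref{sign})--(\ref{step3}), we obtain our third result:
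\begin{equation}
\begin{split}
\big\|(U\mp e^{-iE_0t_*}e^{-i\tau H_S})\Pi\big\|\le{}&
C_N\Big[\frac{|\tau|\vartheta^{1/4}}{g}+\eta(1+\zeta)
+\frac{t_*^{1/2}}{\Lambda^{1/4}}+\zeta\Lambda\sqrt{\frac{t_*}{K}}\,\Big]
+\frac{6G^2\zeta^2}{g^2K}+\frac{26G}{\sqrt M}\\
&+K\mathcal E_n(\lambda,\Delta)+\frac{36G(K\lambda n+2)}{\sqrt\mu},
\end{split}
\label{backward}
\end{equation}
with
\[
T\le\frac1M\Big[\lambda t_*+\frac{\vartheta\zeta}{g}+\pi
+\frac{2\pi(K\lambda n+2)}{\mu}\Big],\qquad\Omega=\mu^2M^2 .
\]
We choose the parameters in the order $\vartheta,\eta,\Lambda,K,n,\mu$. The first
three control the first three terms of Eq.~(\ref{backward}). Increasing $K$, and
with it $M$, makes the next three terms small, as well as the time spent outside
the rewinds. Then $n$ controls the seventh term, and $\mu$ controls the last term
and the duration of the rewinds. Each condition is a power law in the parameters
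already chosen. Thus, for any $\tau<0$ and any $\epsilon,T_0>0$, a protocol of
duration at most $T_0$ applies $e^{-i\tau H_S}$ within $\epsilon$ to every spin
state, up to a global phase. Its largest frequency and its number of steps are
polynomial in $N$, $g$, $1/g$, $|\tau|$, $1/\epsilon$ and $1/T_0$.

In particular, suppose that the spin chain describes the undriven evolution of
$\Psi$ over a time $|\tau|$ within an error $\epsilon'$, as it does at strong
coupling. The protocol then brings the evolved state back to $\Psi$ within
$\epsilon+\epsilon'$, up to a phase. The argument of Ref.~\cite{CAV} against such a
leap assumes that the exchange constants follow $J_j/b^3$ at all times. It does not
apply here, because the compressed gas leaves the strongly repulsive regime.

{\it Conclusions -} We have proved that the trap frequency alone is enough to
fast-forward a 1D mixture by any factor. The result holds for weak, strong,
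repulsive or attractive couplings, and for arbitrary initial states, including
thermal ones. The duration $T\propto\Omega^{-1/2}$ cannot be improved by any other
modulation, except in its prefactor. The same operations reverse the spin exchange
of a repulsive mixture, which avoids the metastable attractive branch considered in
Ref.~\cite{CAV}.

These results establish what is possible within the model (\ref{ham}), and we have
not optimized the polynomials. For $\tau\ge1$, our sufficient values are
$n=O(G^6\tau^3/\epsilon^2)$ and $\mu=O(G^{14}\tau^6/\epsilon^6)$. They are far
beyond present experiments, where the trap must also remain harmonic and much weaker
than the transverse confinement. For a moderate speed-up at strong coupling, the
smooth cycle of Ref.~\cite{CAV} remains the economical choice. The two prefactors in
Eq.~(\ref{optimal}) are also far apart, and we have not treated disorder.

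Finally, one may ask for a backward leap of the exact dynamics rather than of the
spin chain. Since $H$ has a discrete spectrum, quantum recurrence \cite{Bocchieri}
provides, for any $\tau<0$, a time $\tau'>0$ such that $e^{-i\tau'H}$ is as close
as desired to $e^{-i\tau H}$ on all states below a given energy.
Equation~(\ref{forward}) applied to $\tau'$ then reaches the exact past in an
arbitrarily short time, for any couplings. This argument gives no polynomial bound
on $\tau'$, and whether the exact dynamics can be reversed at polynomial cost
remains open.

\end{document}
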